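\documentclass[12pt,reqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{On the temperature dependence of the replica overlap of Gaussian directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether cooling a directed polymer in a Gaussian environment must increase its replica overlap or, equivalently, whether the free energy $p(\beta)$ is concave in $\beta^2$. The answer is negative on $\Z^d$ for every $d\ge1$: for suitable symmetric walks of finite range, the overlap falls almost to zero and recovers any prescribed number of times. We also find the sharp substitute for concavity. For $\lambda\ge 1$, the supremum of $p(\lambda\beta)/p(\beta)$ over walks and temperatures is the piecewise linear function that agrees with $\lambda^2$ at $1,\sqrt2,\sqrt3,\ldots$, and the joint range of the overlap and the normalized free energy is determined. Finally, we characterize the functions that arise as free energies when the walk is replaced by a Markov chain.
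\end{abstract}

\emph{AMS 2020 subject classifications:} 60K37, 82B44, 82D60, 60G15.

\emph{Keywords and phrases:} Directed polymers, replica overlap, free energy, path localization, random energy model, re-entrance.

\section{Introduction}\label{sec:intro}

This paper is concerned with the effect of temperature on the localization of a directed polymer. Let $(S_t:t\ge0)$ be a random walk on $\Z^d$ with $S_0=0$ and a finitely supported step distribution, and let $(\omega(t,x):t\in\N,x\in\Z^d)$ be i.i.d. $N(0,1)$, independent of the walk. At inverse temperature $\beta\ge0$, the partition function and the free energy are
\begin{align}
Z_n(\beta)&=E\Big[\exp\Big(\beta\sum_{t=1}^n\omega(t,S_t)\Big)\Big],\label{eq:Z}\\
p_n(\beta)&=\frac1n\,\E[\log Z_n(\beta)],\qquad p(\beta)=\lim_{n\to\infty}p_n(\beta),\label{eq:p}
\end{align}
where $E$ averages over the walk and $\E$ over the environment. The polymer measure $\mu_{n,\beta}$ is the law of the walk reweighted by the exponential in \eqref{eq:Z}. The replica overlap
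\[
q_n(\beta)=\frac1n\sum_{t=1}^n\sum_{x}\E\big[\mu_{n,\beta}(S_t=x)^2\big]
\]
is the mean fraction of time that two polymers, sampled independently in one environment, spend together. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
p_n'(\beta)=\beta\,(1-q_n(\beta)),
\end{equation}
see \citet{CarmonaHu} and \citet{Comets}.

One expects a colder polymer to be more localized, so that the limiting overlap increases with $\beta$. By \eqref{eq:ibp}, this amounts to concavity of $p$ as a function of $\beta^2$. As far as we know, neither a proof nor a counterexample has been available on $\Z^d$. We show that the property fails in every dimension, already for symmetric walks, and that the overlap can oscillate any number of times. We then measure the failure exactly. Concavity would imply $p(\lambda\beta)\le\lambda^2p(\beta)$ for $\lambda\ge1$, and hence $\beta p'(\beta)\le2p(\beta)$. The first inequality turns out to hold for all walks if and only if $\lambda^2$ is an integer, and we find the best constant for every other $\lambda$. In the second inequality the best constant is $1+\sqrt2$. Our counterexamples are lazy walks with a large finite range. We do not decide whether the overlap of the nearest-neighbor simple random walk is monotone.

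The expectation of monotonicity is supported by mean-field models. On a regular tree the overlap equals $(1-\beta_c/\beta)_+$, see \citet{DerridaSpohn}, and \citet{AuffingerChen} proved that the limiting free energy of mixed $p$-spin glasses is concave in $\beta^2$. On the lattice, the known monotonicity concerns the gap $\beta^2/2-p(\beta)$, which is nondecreasing, see \citet{CometsYoshida}. In the Gaussian case this only says that the overlap is nonnegative. For the continuous-time model, \citet{CometsCranston} showed that the overlap approaches one at low temperature. \citet{BatesChatterjee} showed that a positive overlap forces the polymer to stay correlated with boundedly many paths, and localization for general reference walks was developed by \citet{Bates}. The work closest to our upper bound is that of \citet{Junk}, who compared partition functions of different walks by freezing part of the walk and absorbing it in the environment. We use his device in Section \ref{sec:bounds}. That the resulting bound is optimal appears to be new, as do the counterexamples, which are built from the random energy model of \citet{Derrida}.

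Section \ref{sec:bounds} contains the inequalities that hold for all walks. In Section \ref{sec:lazy} we compute the free energy and the overlap of a family of lazy walks in the limit of large range. Section \ref{sec:main} deduces the failure of monotonicity and the optimality of the inequalities. General Markov chains are treated in Section \ref{sec:chains}, and Section \ref{sec:conclusion} lists what is left open. Two standard Gaussian estimates are proved in the appendix.

Notation: We write $\N=\{1,2,\ldots\}$, $x_+=\max(x,0)$, and $f'(\beta\pm)$ for one-sided derivatives. For $\beta>0$, let
\[
q(\beta)=1-\frac{p'(\beta+)}{\beta},\qquad \bar q(\beta)=1-\frac{p'(\beta-)}{\beta},\qquad g(\beta)=1-\frac{2p(\beta)}{\beta^2}.
\]
We call $g$ the normalized gap. Since the $p_n$ are convex, all limit points of $q_n(\beta)$ lie in $[q(\beta),\bar q(\beta)]$, and $q=\bar q$ outside a countable set. For $v,\beta\ge0$, let
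\[
R_v(\beta)=\max_{0\le u\le v}\Big(u\beta-\frac{u^2}{2}\Big)=\frac{\beta^2-(\beta-v)_+^2}{2},
\]
so that $R_v'(\beta)=\min(\beta,v)$ and $R_{cv}(c\beta)=c^2R_v(\beta)$ for $c>0$. With $G_1,G_2,\ldots$ i.i.d. $N(0,1)$, the free energy of the random energy model with $M$ states is
\[
F_M(\sigma)=\E\Big[\log\Big(\frac1M\sum_{j=1}^Me^{\sigma G_j}\Big)\Big],\qquad\sigma\ge0.
\]

\section{Bounds on the free energy of lattice polymers}\label{sec:bounds}

\subsection{Comparison of two temperatures}

We first recall the basic properties of $p$. By the Markov property, translation invariance and Jensen's inequality, the sequence $np_n(\beta)$ is superadditive. Hence the limit in \eqref{eq:p} exists and
\begin{equation}\label{eq:sup}
p(\beta)=\sup_{n\in\N}p_n(\beta).
\end{equation}
Let $\mathcal C$ be the class of convex functions $f$ on $[0,\infty)$ such that $f(0)=0$ and both $f(\beta)$ and $\beta^2/2-f(\beta)$ are nondecreasing. By \eqref{eq:ibp} each $p_n$ belongs to $\mathcal C$, and therefore so does $p$.

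Define $\Lambda$ on $[1,\infty)$ by
\begin{align}
\Lambda(\lambda)&=\lambda\big(\sqrt T+\sqrt{T+1}\big)-\sqrt{T(T+1)}\notag\\
&=\lambda^2+\big(\lambda-\sqrt T\big)\big(\sqrt{T+1}-\lambda\big),\qquad \sqrt T\le\lambda\le\sqrt{T+1},\quad T\in\N.\label{eq:Lambda}
\end{align}

\begin{thm}\label{thm:upper}
For every walk on $\Z^d$, every $\beta\ge0$ and every $\lambda\ge1$,
\begin{equation}\label{eq:upper}
p(\lambda\beta)\le\Lambda(\lambda)\,p(\beta).
\end{equation}
In particular, $\beta p'(\beta+)\le(1+\sqrt2)\,p(\beta)$.
\end{thm}

\begin{proof}
Fix $T,n\in\N$ and divide $\{1,\ldots,nT\}$ into the blocks $I_j=\{(j-1)T+1,\ldots,jT\}$. Let $U_j$ be the sum of the first steps of the blocks $I_1,\ldots,I_j$, and put $V_t=S_t-U_j$ for $t\in I_j$. Then $(U_j)$ has the law of the original walk, and it is independent of $(V_t)$, which is built from the other steps. For a fixed realization of $V$, the variables
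\[
\omega^V(j,x)=\frac1{\sqrt T}\sum_{t\in I_j}\omega(t,x+V_t),\qquad 1\le j\le n,\quad x\in\Z^d,
\]
are i.i.d. $N(0,1)$, because they involve disjoint sets of the variables $\omega(t,y)$. Jensen's inequality for the average over $V$ gives
\[
\log Z_{nT}(\beta)\ge E_V\Big[\log E_U\Big[\exp\Big(\sqrt T\beta\sum_{j=1}^n\omega^V(j,U_j)\Big)\Big]\Big].
\]
Taking expectations, we get $Tp_{nT}(\beta)\ge p_n(\sqrt T\beta)$, and letting $n\to\infty$ proves \eqref{eq:upper} for $\lambda=\sqrt T$. On $[\sqrt T,\sqrt{T+1}]$ the left-hand side of \eqref{eq:upper} is convex in $\lambda$ and the right-hand side is affine, so the inequality holds on the whole interval. The two sides agree at $\lambda=1$, and comparing their right derivatives there gives the last claim.
\end{proof}

\begin{rem}
The Jensen step is the argument of \citet{Junk}. It compares the walk with one that moves only once in every $T$ steps. The Gaussian assumption is used to recognize the merged layers of the environment as a single layer at inverse temperature $\sqrt T\beta$.
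\end{rem}

\subsection{Consequences for the overlap}

Consider the compact convex set
\[
\mathcal R=\Big\{(g,q)\in[0,1]^2:\ q^2\le g,\quad 1-q\le\frac{1+\sqrt2}{2}\,(1-g)\Big\}.
\]

\begin{prop}\label{prop:region}
For every walk on $\Z^d$ and every $\beta>0$, we have $(g(\beta),q(\beta))\in\mathcal R$. Moreover,
\begin{equation}\label{eq:quasi}
1-q(\beta')\le\tfrac52\,(1-\bar q(\beta))\qquad\text{for all }\beta'\ge\beta.
\end{equation}
\end{prop}

\begin{proof}
Since $p\in\mathcal C$, both coordinates lie in $[0,1]$. Put $v=p'(\beta+)\le\beta$. For $0\le t\le\beta$ we have $p'(t+)\le\min(t,v)$, so $p(\beta)\le R_v(\beta)$. This is the inequality $q(\beta)^2\le g(\beta)$. The other inequality defining $\mathcal R$ restates the last claim of Theorem \ref{thm:upper}.

For $A,B>0$ the maximum of $(A\lambda-B)/\lambda^2$ over $\lambda>0$ is $A^2/(4B)$. With $\rho=\sqrt{1+1/T}\le\sqrt2$, formula \eqref{eq:Lambda} therefore gives $\Lambda(\lambda)/\lambda^2\le(2+\rho+\rho^{-1})/4<1.031$. By Theorem \ref{thm:upper},
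\[
1-q(\beta')\le(1+\sqrt2)\,\frac{p(\beta')}{\beta'^2}\le1.031\,(1+\sqrt2)\,\frac{p(\beta)}{\beta^2}\le\frac52\,\frac{p(\beta)}{\beta^2}.
\]
Convexity and $p(0)=0$ give $p(\beta)\le\beta p'(\beta-)$, and \eqref{eq:quasi} follows.
\end{proof}

The next family of walks will provide all our counterexamples on the lattice.

\begin{example}[\textbf{Lazy box walk}]\label{ex:lazy}
Fix $k>0$. For $L\in\N$, put
\[
B_L=\{-L,\ldots,L\}^d,\qquad M=(2L+1)^d,\qquad N=2\log M,\qquad\varepsilon=e^{-kN}.
\]
At each time, independently, the walk rests with probability $1-\varepsilon$. With probability $\varepsilon$ it makes a \emph{move}, that is, a step drawn uniformly from $B_L$. The step distribution is symmetric and has finite range. We write $p^{L}$, $q^{L}$, $\bar q^{L}$ and $g^{L}$ for the associated functions. Since the entropy and the cost of a move are both of order $N$, the relevant inverse temperatures are $\beta=b\sqrt N$ with $b$ fixed. $\square$
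\end{example}

\section{The lazy box walk and its behavior for large range}\label{sec:lazy}

\subsection{The limiting free energy}

A polymer that moves and then stays at the new site for a total of $T$ units of time chooses among $M$ independent Gaussian energies of variance $T$. The following theorem shows that, to leading order, it can do no better than to repeat the best such choice.

\begin{thm}\label{thm:limit}
For the lazy box walk and every $b>0$,
\begin{equation}\label{eq:limit}
\lim_{L\to\infty}\frac{p^{L}(b\sqrt N)}{N}=f_k(b):=\sup_{T\in\N}h_T(b),\qquad h_T(b):=\frac{R_1(b\sqrt T)-k}{T}.
\end{equation}
\end{thm}

\begin{proof}
Write $\beta=b\sqrt N$. Note that $f_k(b)\ge0$, since $h_T(b)\to0$ as $T\to\infty$.

For the lower bound, fix $T$. Keeping only the paths that move at time $1$ and rest at times $2,\ldots,T$, we have
\[
Z_T(\beta)\ge\varepsilon(1-\varepsilon)^{T-1}\frac1M\sum_{x\in B_L}\exp\Big(\beta\sum_{t=1}^T\omega(t,x)\Big).
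\]
By \eqref{eq:sup},
\[
p^{L}(\beta)\ge\frac1T\Big(-kN+(T-1)\log(1-\varepsilon)+F_M(\beta\sqrt T)\Big).
\]
Lemma \ref{lem:rem} gives $\liminf_{L\to\infty}p^{L}(\beta)/N\ge h_T(b)$, and we take the supremum over $T$.

For the upper bound, tile $\Z^d$ by the cubes $Q_z=(2L+1)z+B_L$, $z\in\Z^d$, each of which has $M$ sites. A move from $Q_z$ ends in a cube $Q_{z'}$ with $\|z'-z\|_\infty\le1$. Call a \emph{skeleton} $\tau$ a choice of times $1\le t_1<\cdots<t_m\le n$, with $m\ge0$, together with labels $z_1,\ldots,z_m$ such that $\|z_i-z_{i-1}\|_\infty\le1$, where $z_0=0$. The number of skeletons is
\[
\sum_{m=0}^n\binom nm3^{dm}=e^{c_dn},\qquad c_d:=\log(1+3^d).
\]
With $t_{m+1}=n+1$, define
\[
Z^\tau=\exp\Big(\beta\sum_{1\le t<t_1}\omega(t,0)\Big)\prod_{i=1}^m\Big[\frac\varepsilon M\sum_{x\in Q_{z_i}}\exp\Big(\beta\sum_{t_i\le t<t_{i+1}}\omega(t,x)\Big)\Big].
\]
The probability that the walk moves exactly at the times $t_1,\ldots,t_m$, and to prescribed sites, is at most $(\varepsilon/M)^m$. Grouping the sites by cubes gives $Z_n(\beta)\le\sum_\tau Z^\tau$. Put $T_i=t_{i+1}-t_i$. By Lemma \ref{lem:rem},
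\[
\E[\log Z^\tau]=\sum_{i=1}^m\big(F_M(\beta\sqrt{T_i})-kN\big)\le N\sum_{i=1}^mT_i\,h_{T_i}(b)\le nNf_k(b),
\]
where the last step uses $\sum_iT_i\le n$ and $f_k(b)\ge0$. After the product is expanded, each $Z^\tau$ has the form required in Lemma \ref{lem:sum}. Hence
\[
\frac1n\,\E[\log Z_n(\beta)]\le Nf_k(b)+c_d+b\sqrt{2c_dN}.
\]
Let $n\to\infty$, divide by $N$, and let $L\to\infty$.
\end{proof}

\begin{rem}
Coarse-graining by boxes is a familiar way to bound polymer free energies, see e.g. \citet{Lacoin}. What matters here is that $c_d$ does not depend on $L$. The polymer therefore cannot save the entropy of one move and spend it on a later one, which is why the integrality of $T$ survives in \eqref{eq:limit}. For polymers that jump uniformly among many sites at every step, see \citet{CMR}.
\end{rem}

\subsection{The limiting overlap}

It is convenient to write
\begin{equation}\label{eq:phi}
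h_T(b)=b^2\Big(\frac12-\phi(b\sqrt T)\Big),\qquad\phi(x):=\frac{k+(x-1)_+^2/2}{x^2},\quad x>0.
\end{equation}
On $(0,1]$ we have $\phi(x)=k/x^2$, and on $[1,\infty)$ we have $\phi'(x)=(x-1-2k)/x^3$. Thus $\phi$ is strictly decreasing on $(0,1+2k]$ and strictly increasing on $[1+2k,\infty)$, with minimum value $k/(1+2k)$. In particular, the supremum in \eqref{eq:limit} is attained.

\begin{prop}\label{prop:overlap}
Let $b>0$ and suppose that the supremum in \eqref{eq:limit} is attained at a single $T\in\N$. Then, as $L\to\infty$,
\[
q^{L}(b\sqrt N),\ \bar q^{L}(b\sqrt N)\to\Big(1-\frac1{b\sqrt T}\Big)_+,\qquad g^{L}(b\sqrt N)\to2\phi(b\sqrt T).
\]
\end{prop}

\begin{proof}
Choose $T_0$ with $b\sqrt{T_0}>1+2k$. For $b'$ near $b$, the monotonicity of $\phi$ shows that $f_k(b')=\max_{j\le T_0}h_j(b')$. By continuity and the uniqueness of the maximizer, $f_k=h_T$ in a neighborhood of $b$. So $f_k$ is differentiable at $b$, with $f_k'(b)=\min(b,T^{-1/2})$.

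The convex functions $b'\mapsto p^{L}(b'\sqrt N)/N$ converge pointwise to $f_k$ by Theorem \ref{thm:limit}. Hence both of their one-sided derivatives at $b$ converge to $f_k'(b)$. These derivatives are $b(1-q^{L}(b\sqrt N))$ and $b(1-\bar q^{L}(b\sqrt N))$, which proves the first claim. The second follows from \eqref{eq:limit} and \eqref{eq:phi}.
\end{proof}

\begin{example}[\textbf{Lazy box walk}, continued]
As $b$ increases, the optimal holding time decreases through the integers. While it equals $T$, the limiting overlap is nondecreasing. When it drops to $T-1$, each choice of a site rests on fewer layers of the environment. The choice is then less decisive, and the limiting overlap jumps down. $\square$
\end{example}

\section{Failure of monotonicity and optimality of the bounds}\label{sec:main}

\subsection{Oscillation of the overlap}

We can now answer the question raised in the introduction.

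\begin{thm}\label{thm:main}
Let $d,m\in\N$ and $\eta>0$. There are a symmetric walk of finite range on $\Z^d$ and inverse temperatures $0<\beta_1<\cdots<\beta_{2m+1}$ such that, for all sufficiently large $n$,
\[
\Big|q_n(\beta_j)-\frac1{4m+3}\Big|<\eta\quad\text{for odd }j,\qquad q_n(\beta_j)<\eta\quad\text{for even }j.
\]
The same bounds hold for $q(\beta_j)$ and $\bar q(\beta_j)$, and $g(\beta_j)>1/(4m+3)-\eta$ for all $j$. In particular, for small $\eta$ the overlap is not monotone in $\beta$, and $p$ is not concave in $\beta^2$.
\end{thm}

\begin{proof}
Take the lazy box walk with $k=1/(8m+4)$, so that $2k/(1+2k)=1/(4m+3)$. Put
\[
b_T=\frac{1+2k}{\sqrt T},\qquad b_T^*=\frac1{\sqrt T}.
\]
At $b=b_T$ the unique maximizer in \eqref{eq:limit} is $T$, since $\phi$ has its unique minimum at $1+2k$. By Proposition \ref{prop:overlap}, the limiting overlap there is $2k/(1+2k)$.

Now let $T\le m$ and $b=b_T^*$, so that $\phi(b\sqrt T)=\phi(1)=k$. For $j<T$ we have $\phi(b\sqrt j)=kT/j>k$. For $j>T$, the number $x=b\sqrt j$ is at least $\sqrt{1+1/T}$, and therefore
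\begin{equation}\label{eq:gap}
\frac{x-1}{x+1}\ge\frac1{(\sqrt T+\sqrt{T+1})^2}>\frac1{4T+2}\ge2k.
\end{equation}
This gives $(x-1)^2/2>k(x^2-1)$, that is, $\phi(x)>k$. Hence $T$ is again the unique maximizer, and the limiting overlap at $b_T^*$ is zero.

Taking $j=T+1$ in \eqref{eq:gap} also shows that $\sqrt{1+1/T}>1+2k$, so
\[
b_{m+1}<b_m^*<b_m<\cdots<b_1^*<b_1.
\]
At each of these points the limiting normalized gap is at least $2\min\phi=1/(4m+3)$. Let $\beta_1,\ldots,\beta_{2m+1}$ be these points multiplied by $\sqrt N$. For $L$ large enough, the stated bounds hold for $q^{L}$, $\bar q^{L}$ and $g^{L}$. Fix such an $L$. The bounds for $q_n(\beta_j)$ follow, because its limit points lie between $q^{L}(\beta_j)$ and $\bar q^{L}(\beta_j)$.
\end{proof}

\begin{rem}
The normalized gap stays bounded away from zero as $\eta\to0$. The oscillations thus take place well inside the low-temperature phase $\{p(\beta)<\beta^2/2\}$.
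\end{rem}

\subsection{The best constants}

The same walks show that Theorem \ref{thm:upper} and the first part of Proposition \ref{prop:region} cannot be improved.

\begin{thm}\label{thm:sharp}
Fix $d\in\N$. Let the walk range over the symmetric walks of finite range on $\Z^d$, and let $\beta$ range over $(0,\infty)$.
\begin{enumerate}
\item[(i)] For every $\lambda\ge1$, the smallest constant $C$ such that $p(\lambda\beta)\le Cp(\beta)$ always holds is $\Lambda(\lambda)$. In particular, one can take $C=\lambda^2$ if and only if $\lambda^2\in\N$.
\item[(ii)] The closure of the set of pairs $(g(\beta),q(\beta))$ is $\mathcal R$. In particular, the constant $1+\sqrt2$ in Theorem \ref{thm:upper} is optimal.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Theorem \ref{thm:upper} shows that $\Lambda(\lambda)$ is admissible. Conversely, choose $T$ with $\sqrt T\le\lambda\le\sqrt{T+1}$, and put
\[
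c=\Big(\frac1{\sqrt T}+\frac1{\sqrt{T+1}}\Big)^{-1},\qquad k=c-\frac12>0.
\]
For $b\ge1$ we have $h_j(b)=b/\sqrt j-c/j$. Thus $h_j(1)=u-cu^2$ with $u=j^{-1/2}$. The vertex of this parabola is the midpoint of $T^{-1/2}$ and $(T+1)^{-1/2}$, so
\[
f_k(1)=h_T(1)=\frac{c}{\sqrt{T(T+1)}}>0.
\]
On the other hand, $f_k(\lambda)\ge h_1(\lambda)=\lambda-c$. By Theorem \ref{thm:limit},
\[
\lim_{L\to\infty}\frac{p^{L}(\lambda\sqrt N)}{p^{L}(\sqrt N)}\ge\Big(\frac\lambda c-1\Big)\sqrt{T(T+1)}=\Lambda(\lambda).
\]
The last assertion of (i) is read off from \eqref{eq:Lambda}.

(ii) One inclusion is Proposition \ref{prop:region}. The set $\mathcal R$ is convex with nonempty interior, so it suffices to approximate an interior point $(g,q)$. Such a point satisfies
\[
0<q<1,\qquad q^2<g,\qquad 1-q<\frac{1+\sqrt2}{2}\,(1-g).
\]
Put $b=1/(1-q)>1$ and $k=(g-q^2)b^2/2>0$. Then $2\phi(b)=g$, so $h_1(b)=(1-g)b^2/2$, and the third inequality becomes $b<(1+\sqrt2)h_1(b)$. For $T\ge2$ it follows that
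\[
h_T(b)=\frac{h_1(b)+(\sqrt T-1)b}{T}<\frac{h_1(b)+(\sqrt T-1)(\sqrt T+1)h_1(b)}{T}=h_1(b).
\]
Proposition \ref{prop:overlap} applies with $T=1$ and gives $(g^{L}(b\sqrt N),q^{L}(b\sqrt N))\to(g,q)$. Finally, $\beta p'(\beta+)/p(\beta)=2(1-q(\beta))/(1-g(\beta))$, and the supremum of $2(1-q)/(1-g)$ over the interior of $\mathcal R$ is $1+\sqrt2$.
\end{proof}

\begin{rem}
The set $\mathcal R$ meets the line $q=0$ in the segment $0\le g\le3-2\sqrt2$. Hence a given value of the normalized gap yields a positive lower bound on the overlap, uniformly over walks and over nearby values of the gap, if and only if it exceeds $3-2\sqrt2=0.1715\ldots$
\end{rem}

\section{Polymers driven by Markov chains}\label{sec:chains}

We now let $(S_t)$ be a Markov chain on a countable set, started from a fixed state, in which each state has finitely many successors. The environment is again i.i.d. $N(0,1)$ over times and states. Polymers on general graphs were studied by \citet{CSZ}. Formula \eqref{eq:ibp} remains valid, but the proof of Theorem \ref{thm:upper} relied on translation invariance. Without it, nothing can be said beyond membership of $\mathcal C$.

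\begin{thm}\label{thm:chains}
A function $f:[0,\infty)\to\R$ is the pointwise limit of $p_n$ for some such Markov chain if and only if $f\in\mathcal C$.
\end{thm}

\begin{proof}
Necessity follows from \eqref{eq:ibp} and the convexity of $p_n$. Let $f\in\mathcal C$.

We first write $f$ as an upper envelope. For a rational $\beta_0>0$, put $v=f'(\beta_0+)\in[0,\beta_0]$ and $k=R_v(\beta_0)-f(\beta_0)$. The right derivative of $R_v-f$ is $\min(\beta,v)-f'(\beta+)$, which is nonnegative for $\beta<\beta_0$ and nonpositive for $\beta\ge\beta_0$. As $R_v-f$ vanishes at zero, we get $k\ge0$ and $R_v-k\le f$, with equality at $\beta_0$. List the pairs so obtained as $(v_i,k_i)_{i\in\N}$, each of them appearing infinitely often. Then
\begin{equation}\label{eq:envelope}
f(\beta)=\sup_{i\in\N}\big(R_{v_i}(\beta)-k_i\big),\qquad\beta>0,
\end{equation}
because both sides are finite convex functions that agree at the positive rationals.

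Put $M_i=\lfloor\exp(iv_i^2/2)\rfloor$. The states of the chain are the integers $t\ge0$, an absorbing state $\dagger$, and the triples $(i,l,j)$ with $i\in\N$, $1\le l\le M_i$ and $1\le j\le i$. The chain starts at $0$ and has the following transitions.
\begin{itemize}
\item From $t$ it goes to $t+1$, unless $t=i^2$ for some $i\in\N$. In that case it goes to $t+1$ with probability $1/2$, and otherwise to $(i,l,1)$ with $l$ uniform.
\item From $(i,l,j)$ with $j<i$ it goes to $(i,l,j+1)$.
\item From $(i,l,i)$ it goes with probability $e^{-ik_i}$ to $(i,l',1)$ with $l'$ uniform, and otherwise to $\dagger$.
\end{itemize}
Call a passage from $(i,l,1)$ to $(i,l,i)$ a \emph{round} of type $i$. Fix $\beta>0$, the case $\beta=0$ being trivial. The average over $l$ in a complete round contributes $a_i=F_{M_i}(\beta\sqrt i)$ to the expected logarithm of the partition function. By Lemma \ref{lem:rem}, any round, complete or not, contributes between $0$ and $i\beta^2/2$. The same lemma gives
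\begin{equation}\label{eq:round}
a_i\le iR_{v_i}(\beta),
\end{equation}
and $a_i/i\to R_v(\beta)$ as $i\to\infty$ along indices with $v_i=v$. For $v=0$ the latter is trivial, since then $M_i=1$.

Fix $i$, let $n>i^2$, and put $m=\lfloor(n-i^2)/i\rfloor$. With probability at least $2^{-i}e^{-mik_i}$, the chain performs rounds of type $i$ from time $i^2+1$ to time $n$. Given this event, the labels $l$ of the rounds are independent and uniform. Therefore
\[
np_n(\beta)\ge-i\log2+m(a_i-ik_i),
\]
so $\liminf_np_n(\beta)\ge a_i/i-k_i$. Since each pair is repeated infinitely often, \eqref{eq:envelope} gives $\liminf_np_n(\beta)\ge f(\beta)$.

For the upper bound, classify the paths of length $n$ by the type $i<\sqrt n$ and the number $m\in\{1,\ldots,n\}$ of rounds that they begin, with one more class for the path that begins none. There are at most $n^2+1$ classes of positive probability. Let $Z^\tau$ be the contribution of class $\tau$ to $Z_n(\beta)$. The class $(i,m)$ has probability at most $e^{-(m-1)ik_i}$, and its first $m-1$ rounds are complete. By \eqref{eq:envelope}, \eqref{eq:round} and $f\ge0$,
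\[
\E[\log Z^\tau]\le(m-1)(a_i-ik_i)+\frac{i\beta^2}2\le nf(\beta)+\frac{\sqrt n\,\beta^2}{2}.
\]
For the remaining class, $\E[\log Z^\tau]\le0$. Lemma \ref{lem:sum} now gives $\limsup_np_n(\beta)\le f(\beta)$.
\end{proof}

\begin{example}[\textbf{Complete reversal}]
The function $f(\beta)=(\beta^2/2-1)_+$ belongs to $\mathcal C$. For the corresponding chain, the overlap tends to $1$ when $0<\beta<\sqrt2$ and to $0$ when $\beta>\sqrt2$. By \eqref{eq:quasi}, no random walk on $\Z^d$ behaves in this way. $\square$
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

Cooling can delocalize a Gaussian directed polymer on $\Z^d$, and can do so repeatedly. What translation invariance does guarantee is that $p(\beta)/\beta^2$ cannot increase when $\beta^2$ is multiplied by an integer. Together with convexity, this gives the optimal upper bound on the ratio of the free energies at two temperatures. For general Markov chains even this constraint disappears.

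Our counterexamples use two features: the step probabilities differ by many orders of magnitude, and holding times are integers. They therefore say nothing about the nearest-neighbor simple random walk or about the continuous-time Anderson polymer, and we do not know whether the overlap is monotone in those cases. We also do not know the best constant in \eqref{eq:quasi}.

\appendix

\section{Appendix}

\subsection{Sums of partition functions}

If $W$ is a $C$-Lipschitz function of finitely many i.i.d. $N(0,1)$ variables, then
\begin{equation}\label{eq:conc}
\operatorname{Var}(W)\le C^2,\qquad\E\big[e^{\theta(W-\E W)}\big]\le e^{\theta^2C^2/2},\quad\theta\in\R,
\end{equation}
see \citet[Theorems 3.20 and 5.5]{BLM}.

\begin{lem}\label{lem:sum}
Let $Z^1,\ldots,Z^J$ each be a finite nonempty sum of the form $\sum_sw(s)\exp(\beta\sum_{t=1}^n\omega(t,s_t))$, with deterministic weights $w(s)>0$. Then
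\[
\E\Big[\log\sum_{\tau=1}^JZ^\tau\Big]\le\max_\tau\E[\log Z^\tau]+\log J+\beta\sqrt{2n\log J}.
\]
\end{lem}

\begin{proof}
Each exponent is a $\beta\sqrt n$-Lipschitz function of $\omega$, and hence so is $\log Z^\tau$. Put $W_\tau=\log Z^\tau-\E[\log Z^\tau]$. By Jensen's inequality and \eqref{eq:conc}, for every $\theta>0$,
\[
\E\big[\max_\tau W_\tau\big]\le\frac1\theta\log\sum_\tau\E\big[e^{\theta W_\tau}\big]\le\frac{\log J}\theta+\frac{\theta\beta^2n}2.
\]
Optimize over $\theta$ and use $\sum_\tau Z^\tau\le J\max_\tau Z^\tau$.
\end{proof}

\subsection{The random energy model}

The following facts go back to \citet{Derrida}.

\begin{lem}\label{lem:rem}
Let $M\in\N$, $N=2\log M$ and $\sigma\ge0$. Then $0\le F_M(\sigma)\le R_{\sqrt N}(\sigma)$. If $M\to\infty$ and $\sigma/\sqrt N\to b\in(0,\infty)$, then $F_M(\sigma)/N\to R_1(b)$.
\end{lem}

\begin{proof}
Put $W=\log(M^{-1}\sum_je^{\sigma G_j})$. By concavity of the logarithm, $W\ge\sigma M^{-1}\sum_jG_j$, so $\E W\ge0$. The upper bound is trivial if $M=1$ or $\sigma=0$. Otherwise, for $0<\theta\le1$, Jensen's inequality and the subadditivity of $x\mapsto x^\theta$ give
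\[
\E W\le\frac1\theta\log\E\big[e^{\theta W}\big]\le\frac1\theta\log\big(M^{1-\theta}e^{\theta^2\sigma^2/2}\big)=\frac{(1-\theta)N}{2\theta}+\frac{\theta\sigma^2}2.
\]
The choice $\theta=\min(1,\sqrt N/\sigma)$ yields $R_{\sqrt N}(\sigma)=NR_1(\sigma/\sqrt N)$.

For the limit, fix $0<u<\min(b,1)$. The number $Y$ of indices with $G_j\ge u\sqrt N$ is binomial, with mean $\exp(N(1-u^2)/2+o(N))\to\infty$. By Chebyshev's inequality, $Y\ge\E Y/2$ with probability tending to one. On this event,
\[
W\ge\sigma u\sqrt N+\log(\E Y/2)-\frac N2=N\Big(ub-\frac{u^2}2\Big)+o(N).
\]
By \eqref{eq:conc}, $\operatorname{Var}(W)\le\sigma^2=O(N)$, so the same lower bound holds for $\E W$. Letting $u$ increase to $\min(b,1)$ completes the proof.
\end{proof}

\end{document}
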